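# Free Lie algebras are equationally Noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every system of equations in finitely many unknowns over a free Lie algebra, over any field, is equivalent to a finite subsystem. This solves a problem of Daniyarova, Myasnikov and Remeslennikov. The same holds for free anticommutative algebras. The proof adapts the rank method of Myasnikov and Romanovskiy for rigid solvable groups and makes it uniform in the derived length. For groups, it shows that rigid groups of all derived lengths form one equationally Noetherian family. Hence all finitely generated abstract subgroups of free pro-$p$ groups are equationally Noetherian.

## 1. Introduction

An algebra or group $A$ is *equationally Noetherian* if every system of equations in finitely many unknowns, with coefficients in $A$, has the same solutions in $A$ as some finite subsystem. Free groups have this property because they are linear [Gu, BMR]. That proof does not apply to a non-abelian free Lie algebra, which satisfies no nontrivial identity and so has no faithful matrix representation over a commutative ring.

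**Problem** [DMR2, Problem 7.6]. Is the free non-abelian Lie algebra of finite rank over a field equationally Noetherian?

See also Plotkin's list [Pl], and [Sh], where the question is also asked for free anticommutative algebras.

### Previous results

Finitely generated nilpotent and metabelian Lie algebras are equationally Noetherian [DKR, Sh]. In characteristic zero, so are the Witt algebras and the free algebras of the varieties they generate [MMU]. Romanovskii and Shestakov [RS] allowed equations from the universal enveloping algebra. They proved Noetherianity, in characteristic zero, for wreath products of two finite-dimensional abelian Lie algebras, and hence for free metabelian Lie algebras of finite rank. All these algebras satisfy identities.

For the free Lie algebra itself, the algebraic sets lying in finite-dimensional subspaces were described in [DR]. Solvability of finite systems is undecidable in rank at least three [KM].

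A group is *rigid* if it has a normal series $G=G_0\ge\dots\ge G_n=1$ in which each $G_i/G_{i+1}$ is abelian and torsion-free over $\mathbb Z[G/G_i]$ [MR]. Each rigid group is equationally Noetherian [GR, MR, R]. These results concern one derived length at a time.

### New results

**Theorem A.** *Over any field, every free Lie algebra and every free anticommutative algebra is equationally Noetherian.*

Call a Lie algebra $G$ *rigid* if it has a series of ideals $G=G_0\supseteq\dots\supseteq G_n=0$ in which each $G_i/G_{i+1}$ is abelian and torsion-free over the enveloping algebra $U(G/G_i)$. Theorem A follows from a uniform statement.

**Theorem B.** *Let $k$ be a field and $\Sigma\subseteq k\langle y_1,\dots,y_m\rangle$. There is a finite $\Sigma_0\subseteq\Sigma$ with the following property. For every rigid Lie $k$-algebra $G$, of any derived length, and every $g\in G^m$, if $\Sigma_0$ vanishes at $g$ in $U(G)$, then so does $\Sigma$.*

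In particular, the theorem of [RS] holds for all finitely generated rigid Lie algebras, in every characteristic.

**Theorem C.** *Every coefficient-free system of group equations in finitely many unknowns has a finite subsystem that is equivalent to it in all residually rigid groups simultaneously. Free pro-$p$ groups are residually rigid. Hence their finitely generated abstract subgroups, which include all finitely generated parafree groups, are equationally Noetherian.*

Baumslag, Myasnikov and Remeslennikov asked whether free pro-$p$ groups are equationally Noetherian [K, Problem 14.21]. Theorem C answers this in the coefficient-free sense used in [GH, V], and for coefficients in any finitely generated subgroup. It does not cover arbitrary infinite sets of coefficients. We also do not settle the question for free associative algebras, since the unknowns in Theorem B take Lie values.

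### Method

The key idea of [MR] is that, by the Magnus embedding, each layer of an $m$-generated rigid group has rank at most $m$ over an Ore division ring. So at most $m$ relations determine each layer. The difficulty here is that the number of layers is unbounded.

We therefore enlarge the class of equations to a class of *closed conditions*, which includes rank inequalities for Jacobians (§§3–4). A closed condition can be pulled back through one layer to another closed condition. A maximal counterexample, chosen as in the Ritt–Raudenbush basis theorem, then replaces induction on the derived length (§5).

## 2. Ranks and Jacobians

If $G$ is a solvable Lie algebra, then $U(G)$ is a left and right Ore domain. Indeed, when $G/N$ is abelian, $U(G)$ is a directed union of iterated differential polynomial rings over $U(N)$, and these operations preserve Ore domains. Let $Q(G)$ be the division ring of fractions.

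Ranks of matrices over $U(G)$ are taken over $Q(G)$. They do not change when $G$ is embedded in a larger solvable algebra. The rank is the largest size of a nonsingular square submatrix. Clearing denominators gives two facts:

- a square matrix is nonsingular if and only if it kills no nonzero column over $U(G)$;
- every finitely generated torsion-free $U(G)$-module embeds in a free module of finite rank.

By the second fact, rigidity is preserved by extension of scalars. **So until the end of §5 we assume that $k$ is algebraically closed.**

The letter $E$ denotes an algebraically closed field containing $k$. Let $P_E\subset E\langle y_1,\dots,y_m\rangle$ be the free Lie algebra on the $y_i$, and put $P=P_k$. If $P_E/I$ is solvable and $M$ is a matrix over $U(P_E)$, write $\operatorname{rk}_I M$ for the rank of its image over $Q(P_E/I)$.

The first lemma is a Lie version of a lemma of Strebel [St].

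**Lemma 2.1.** *A surjection $G\to G/N$ of solvable Lie algebras does not increase the rank of a matrix.*

*Proof.* By induction we may assume that $N$ is abelian. Put $\mathfrak n=U(G)N$. By the Poincaré–Birkhoff–Witt theorem (PBW), $\bigcap_i\mathfrak n^i=0$, and
$$\mathfrak n^i/\mathfrak n^{i+1}\cong U(G/N)\otimes\operatorname{Sym}^iN$$
is a free left $U(G/N)$-module.

Suppose a square matrix $M$ kills a column $v\ne0$. Take $i$ maximal such that all entries of $v$ lie in $\mathfrak n^i$. Reducing modulo $\mathfrak n^{i+1}$ shows that the image of $M$ is singular. ∎

For $f\in P_E$ write $f=\sum_i(\partial_if)y_i$ in $U(P_E)$, and let $J(f)$ be the row $(\partial_1f,\dots,\partial_mf)$. Then
$$J([f,g])=fJ(g)-gJ(f).\tag{1}$$
For a finite tuple $S$ in $P_E$, let $J(S)$ be the matrix with rows $J(f)$, $f\in S$.

We use the Magnus embedding for Lie algebras [Shm], valid over any field. For every ideal $I$, the map $J$ induces an injection of left $U(P_E/I)$-modules
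$$I/[I,I]\hookrightarrow U(P_E/I)^m.\tag{2}$$

Call an ideal $I$ *admissible* if $P_E/I$ is solvable and residually nilpotent. A *successor* of an admissible ideal $I$ is an ideal $I^+$ of $P_E$ such that $[I,I]\subseteq I^+\subseteq I$ and $I/I^+$ is torsion-free over $U(P_E/I)$.

For admissible $I$ and any finite tuple $S$ in $P_E$, put
$$I^S=\{f\in I:\operatorname{rk}_I J(S,f)=\operatorname{rk}_I J(S)\}.$$
This resembles one step of the torsion-free derived series of [CH].

**Lemma 2.2.** *Let $I$ be admissible.*

1. *$I^S$ is an admissible ideal.*
2. *If $I^+$ is a successor of $I$ and $S\subseteq I^+$, then $I^S\subseteq I^+$.*
3. *Every successor of $I$ is admissible.*

*Proof.* (1) Put $G=P_E/I$. Let $T$ be the image of $U(G)^m$ in the quotient of $Q(G)^m$ by the left span of the rows of $J(S)$. By (1), the map $f\mapsto(f+I,J(f))$ is a homomorphism $P_E\to G\ltimes T$. Its kernel is $I^S$.

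The module $T$ embeds in some $U(G)^q$. So it suffices to show that the solvable algebra $G\ltimes U(G)^q$ is residually nilpotent. Let $\mathfrak a$ be the augmentation ideal of $U(G)$. Then $\bigcap_c\mathfrak a^c=0$. For nilpotent $G$ this follows from PBW with a basis adapted to the lower central series $(\gamma_cG)$, and the residually nilpotent case follows by passing to quotients. Hence the nilpotent quotients $(G/\gamma_cG)\ltimes(U(G)/\mathfrak a^c)^q$ separate elements.

(2) Let $S=(f_1,\dots,f_r)$ and $f\in I^S$. Clearing denominators gives $uJ(f)=\sum u_iJ(f_i)$ over $U(G)$, with $u\ne0$. By the embedding (2), $u\cdot f=\sum u_i\cdot f_i$ in $I/[I,I]$. Thus $f$ is a torsion element of $I/I^+$, so $f\in I^+$.

(3) Choose $S\subseteq I^+$ with $\operatorname{rk}_IJ(S)$ maximal. Then $I^+\subseteq I^S$, so $I^+=I^S$ by part 2. ∎

Call an ideal of $P$ *rigid* if it is obtained from $P$ by taking successors finitely many times. Rigid ideals are admissible. The kernel of any homomorphism from $P$ to a rigid Lie algebra is rigid, as one sees by pulling back the series.

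## 3. Rank depends on finitely much of the ideal

Let $I$ be admissible, $G=P_E/I$ and $U=U(G)$. We measure elements of $U$ in two ways.

- Let $U_i$ be the span of products of at most $i$ elements of $G$, with $U_i=0$ for $i<0$. The *degree* $\deg u$ is the least $i$ with $u\in U_i$, and $\deg0=-\infty$.
- An element has *length* at most $\ell$ if it is the image of an associative polynomial of degree at most $\ell$ in $y_1,\dots,y_m$.

For columns and matrices we take the maximum over the entries. Degree is at most length, and $\deg(uu')=\deg u+\deg u'$.

The next estimate was suggested by the Sato–Kashiwara determinant [SK]. We prove it directly.

**Lemma 3.1.** *Let $M$ be a nonsingular $n\times n$ matrix over $U$ of degree at most $d$. Then $\deg Mv\ge\deg v-(n-1)d$ for every nonzero $v\in U^n$.*

*Proof.* Choose a matrix $M'$ over $U$ with $M'M=u\cdot1$ and $u\ne0$. For large $c$, the map $U\to U(G/\gamma_cG)$ does not kill $u$ and preserves $\deg v$. It cannot increase $\deg Mv$. So we may assume that $q=\dim G$ is finite. The case $q=0$ is trivial.

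Put $b=\deg v$ and $a=b-\deg Mv$, so that $a+d\ge0$. Put $D(x)=\dim U_x=\binom{x+q}{q}$. For large integers $x$, consider the vector space
$$(U_{x-a-d})^n+vU_{x-b}.$$
The two summands intersect in $vU_{x-b-a-d}$, and $M$ maps their sum injectively into $(U_{x-a})^n$. Therefore
$$D(x-b)-D(x-b-a-d)\le n\bigl(D(x-a)-D(x-a-d)\bigr).$$
Comparing coefficients of $x^{q-1}$ gives $a+d\le nd$. ∎

We next show that a singular matrix violates this estimate on a column of bounded length. Let
$$R=\bigoplus_iU_ih^i\subseteq U[h]$$
be the Rees algebra. The element $h$ is a central non-zero-divisor, and $R/hR=\operatorname{Sym}G$ is a commutative domain. The length of $\sum u_ih^i$ is the largest length of the $u_i$.

Let $A$ be a matrix over $R$ and $e\ge1$. An *$e$-witness* for $A$ is a column $v$ over $R$ with
$$v\not\equiv0\pmod h,\qquad Av\equiv0\pmod{h^e}.$$

**Lemma 3.2.** *There is a number $N(e,n,\ell)$, independent of $E$ and $I$, with the following property. If a matrix over $R$ with $n$ columns and length at most $\ell$ has an $e$-witness, then it has one of length at most $N(e,n,\ell)$.*

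*Proof.* Unless stated otherwise, congruences are modulo $h^e$.

For $p\in R$, the operator $\delta(q)=qp-pq$ commutes with left multiplication by $p$, and $\delta^e(R)\subseteq h^eR$. Right multiplication by $p$ is the sum of these two commuting operators. The binomial formula therefore gives, for each $q\in R$, an element $q'$ with
$$qp^e\equiv pq',\tag{3}$$
whose length is at most $\operatorname{length}(q)+e\operatorname{length}(p)$.

We use induction on $n$, the case $n=0$ being vacuous. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard columns. If $A\equiv0$, then $\varepsilon_1$ is a witness. Otherwise divide $A$ by the largest possible power of $h$ and decrease $e$ accordingly. This changes neither the length nor the witnesses. After permuting rows and columns, we may assume $p=A_{11}\notin hR$. Then $p$ is a non-zero-divisor modulo $h^e$.

For $2\le c\le n$, use (3) to write $A_{1c}p^e\equiv pq_c$. Let $B$ be the matrix with the $n-1$ columns $\varepsilon_cp^e-\varepsilon_1q_c$. The lengths of $B$ and $AB$ are bounded in terms of $e$ and $\ell$, and the first row of $AB$ is $\equiv0$.

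We claim that $AB$ has a witness. Let $v$ be a witness for $A$. Apply (3) with $p^e$ in place of $p$ to write $v_cp^{e^2}\equiv p^ew_c$ for $c\ge2$. Then
$$vp^{e^2}-Bw\equiv\varepsilon_1z$$
for some $z\in R$. Applying the first row of $A$ gives $pz\equiv0$, so $z\equiv0$. Hence $Bw\equiv vp^{e^2}$. It follows that $w\not\equiv0\pmod h$ and $ABw\equiv0$, which proves the claim.

By induction, $AB$ has a witness $w'$ of bounded length. The last $n-1$ entries of $Bw'$ are $p^ew'_c$, so $Bw'\not\equiv0\pmod h$. Thus $Bw'$ is a witness for $A$ of bounded length. ∎

Let $W_N\subset P$ be the space of Lie polynomials of degree at most $N$ in the $y_i$. We use the same symbol after extending scalars. Let $\operatorname{Gr}_N$ be the variety of all subspaces of $W_N$, a finite disjoint union of Grassmannians.

A *point over $E$ with $s$ parameters* is a pair $(I,\lambda)$, where $I\subseteq P_E$ is admissible and $\lambda\in E^s$. A *condition* is a constructible set $Z\subseteq\operatorname{Gr}_N\times\mathbb A^s$ defined over $k$, for some $N$. The point *satisfies* $Z$ if $(I\cap W_N,\lambda)\in Z(E)$.

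By quantifier elimination for algebraically closed fields, any first-order statement over $k$ about $\lambda$ and finitely many of the subspaces $I\cap W_N$ defines a condition.

**Proposition 3.3.** *Let $M(\lambda)$ be a matrix over $U(P)[\lambda_1,\dots,\lambda_s]$, and let $r\ge0$. There is a condition that a point $(I,\lambda)$, over any $E$, satisfies exactly when $\operatorname{rk}_IM(\lambda)\le r$.*

*Proof.* It suffices to express singularity of an $n\times n$ matrix $M=M(\lambda)$. Let $d$ bound its length, and put $e=nd+1$.

If $M$ is singular, choose $v\ne0$ with $Mv=0$. Then $vh^{\deg v}$ is an $e$-witness for $h^dM$. Apply Lemma 3.2, and take a homogeneous component in $h$ of the resulting witness that is nonzero in $(R/hR)^n$. This gives $v\in U^n$ with
$$v\neq0,\qquad \operatorname{length}(v)\le N(e,n,d),\qquad \deg Mv<\deg v-(n-1)d.\tag{4}$$
Conversely, (4) implies singularity by Lemma 3.1.

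It remains to see that the existence of $v$ satisfying (4) is a first-order statement. Let $A_\ell\subset U(P_E)$ be the finite-dimensional space of polynomials of degree at most $\ell$. We claim that the preimage of $U_i$ in $A_\ell$ is spanned by the products $f_1\cdots f_p$ such that

- $f_a\in W_{n_a}$, with $n_a\ge1$ and $\sum n_a\le\ell$; and
- either $p\le i$, or some $f_a$ lies in $I$.

These products clearly lie in the preimage. For the converse, choose an ordered basis of $P_E$ that contains bases of $I$ and of every $W_N$. Give a basis element the weight $N$ if it lies in $W_N\setminus W_{N-1}$. The ordered monomials of total weight at most $\ell$ span $A_\ell$. Those with a factor in $I$ map to zero, and the others map to distinct PBW basis elements of $U$. This proves the claim.

The claim describes the preimage of $U_i$ by a first-order formula in $I\cap W_\ell$. Taking $\ell=N(e,n,d)+d$ completes the proof. ∎

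## 4. Closed conditions

Let $F=k((t^{\mathbb R}))$ be the field of Hahn series. It is algebraically closed and spherically complete [Po], and $|F^\times|=\mathbb R_{>0}$. Let $O$ be its valuation ring, with maximal ideal $\mathfrak m$ and residue field $k$. A bar denotes reduction modulo $\mathfrak m$. Put $P_O=O\otimes_kP$.

Every non-archimedean normed $F$-space of at most countable dimension has an orthonormal basis. Indeed, finite-dimensional subspaces admit best approximations because $F$ is spherically complete, so the Gram–Schmidt process applies; see [BGR, §2.4].

A point $(I,\lambda)$ over $F$ *specializes* to a point $(I',\lambda')$ over $k$ if
$$\lambda\in O^s,\qquad\bar\lambda=\lambda',\qquad\overline{I\cap P_O}\subseteq I'.$$
A condition is *closed* if, whenever a point over $F$ satisfies it, so do all its specializations.

If $I\subseteq I'$ are admissible ideals of $P$, then $F\otimes I$ is admissible and specializes to $I'$. Hence:

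$(*)$ A closed condition satisfied by a point $(I,\lambda)$ over $k$ is satisfied by $(I',\lambda)$ for every admissible $I'\supseteq I$.

**Lemma 4.1.** *If $I$ specializes to $I'$ and $M$ is a matrix over $U(P_O)$, then $\operatorname{rk}_{I'}\bar M\le\operatorname{rk}_IM$. In particular, the conditions of Proposition 3.3 are closed.*

*Proof.* Give $P_F$ the maximum norm with respect to a $k$-basis of $P$. Its unit ball is $P_O$, and $\|[f,g]\|\le\|f\|\|g\|$. The quotient seminorm on $P_F/I$ satisfies the same inequality, so its null space is an ideal. Let $G$ be the quotient by that ideal, and let $B$ be the unit ball of $G$.

Since $G$ has an orthonormal basis, the solvable Lie $O$-algebra $B$ is a free $O$-module. By PBW, so is $U(B)$. A nonzero column over $U(G)$ can therefore be scaled so that it lies over $U(B)$ and has nonzero reduction. Consequently, a square matrix over $U(B)$ that is singular over $U(G)$ is singular over $U(B/\mathfrak mB)$.

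Let $I''$ be the kernel of $P\to B/\mathfrak mB$. If $f\in I''$, there is $g\in I$ with $\|f-g\|<1$. Then $g\in P_O$ and $\bar g=f$. Thus $I''\subseteq I'$. Using Lemma 2.1 at both ends, we obtain
$$\operatorname{rk}_{I'}\bar M\le\operatorname{rk}_{I''}\bar M\le\operatorname{rank}_{Q(G)}M\le\operatorname{rk}_IM.\qquad∎$$

## 5. Proof of Theorem B

Let $\omega$ be an ultrafilter on a set $\Omega$. "Almost all" refers to $\omega$.

Call a family $(I_j,\lambda_j)_{j\in\Omega}$ of points over $k$, with $s$ parameters, *good* if there is a single set $\Omega_0\in\omega$ with the following property: every closed condition that holds for almost all $j$ holds for all $j\in\Omega_0$. (Compare the ultrafilter criterion for Noetherianity in [GH].)

We show that goodness is preserved by adding parameters and by taking successors.

**Proposition 5.1.** *If $(I_j,\lambda_j)$ is good and $\mu_j\in k$ are arbitrary, then $(I_j,\lambda_j,\mu_j)$ is good.*

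*Proof.* Let $\Omega_0$ be the set given by goodness. Let $k^*$ be the ultrapower of $k$. The points $x_{j,N}=(I_j\cap W_N,\lambda_j)$ define a point $x_N\in(\operatorname{Gr}_N\times\mathbb A^s)(k^*)$, and the $\mu_j$ define $\mu^*\in k^*$. The fields of definition $k(x_N)\subseteq k^*$ increase with $N$. Let $k_0$ be their union.

Let $Z$ be a closed condition satisfied by almost all $(I_j,\lambda_j,\mu_j)$, say $Z\subseteq\operatorname{Gr}_{N'}\times\mathbb A^{s+1}$. The set
$$D_Z=\{\mu\in k^*:(x_{N'},\mu)\in Z\}$$
is constructible over $k_0$. It contains $\mu^*$ by Łoś's theorem.

*Case 1: $\mu^*$ is transcendental over $k_0$.* Let $Z'$ be the condition on $(I,\lambda)$ that $(I,\lambda,\mu)$ satisfies $Z$ for every scalar $\mu$. It is closed, because $Z$ is closed and $k\subset O$.

The set $D_Z$ is cofinite. So for almost all $j$, the point $(I_j,\lambda_j,\mu)$ satisfies $Z$ for all but finitely many $\mu\in k$. For such $j$ and any $\mu\in k$, the point $(F\otimes I_j,\lambda_j,\mu+t)$ satisfies $Z$, since $\mu+t$ is transcendental over $k$. This point specializes to $(I_j,\lambda_j,\mu)$.

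Thus $Z'$ holds for almost all $j$, and hence for all $j\in\Omega_0$. In particular, $(I_j,\lambda_j,\mu_j)$ satisfies $Z$ for all $j\in\Omega_0$.

*Case 2: $\mu^*$ is algebraic over $k_0$.* Let $g$ be its monic minimal polynomial, and choose $N$ so that $g$ has coefficients in $k(x_N)$. Let $X\subseteq\operatorname{Gr}_N\times\mathbb A^s$ be the closure of $x_N$ over $k$. It is irreducible, with function field $k(x_N)$. Choose a nonempty open set $X^\circ\subseteq X$ on which the coefficients of $g$ are regular. Write $g_x$ for the polynomial obtained by evaluating them at $x\in X^\circ$. The set
$$\Omega_1=\{j\in\Omega_0:\ x_{j,N}\in X^\circ,\ g_{x_{j,N}}(\mu_j)=0\}$$
belongs to $\omega$ and does not depend on $Z$.

Let $Z'$ be the conjunction of the following two conditions on $(I,\lambda)$:

(a) there is a subspace $T\subseteq I\cap W_N$ with $(T,\lambda)\in X$;

(b) if $x=(I\cap W_N,\lambda)$ lies in $X^\circ$, then $(I,\lambda,\mu)$ satisfies $Z$ for every root $\mu$ of $g_x$.

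The set $D_Z$ contains all roots of $g$, so almost all $(I_j,\lambda_j)$ satisfy $Z'$.

We check that $Z'$ is closed. Let $(I,\lambda)$ satisfy $Z'$ and specialize to $(I',\lambda')$. Take $T$ as in (a). The Grassmannian is proper and $X$ is closed, so $(T,\lambda)$ extends to an $O$-point of $X$. Its reduction $(\bar T,\lambda')$ has $\bar T\subseteq I'\cap W_N$. This gives (a) for $(I',\lambda')$.

For (b), suppose $x'=(I'\cap W_N,\lambda')\in X^\circ$. All subspaces occurring in $X$ have the same dimension, so
$$\dim T\le\dim(I\cap W_N)\le\dim(I'\cap W_N)=\dim T.$$
Hence $x=(I\cap W_N,\lambda)$ equals $(T,\lambda)$ and reduces to $x'$. Since $X^\circ$ is open, $x$ is an $O$-point of $X^\circ$. Thus $g_x$ is monic over $O$ and reduces to $g_{x'}$. It splits over $O$, because $F$ is algebraically closed. So each root $\mu'$ of $g_{x'}$ is the reduction of a root $\mu$ of $g_x$. The point $(I,\lambda,\mu)$ satisfies $Z$, and hence so does $(I',\lambda',\mu')$.

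So $Z'$ is closed, and it therefore holds for all $j\in\Omega_0$. By (b), $(I_j,\lambda_j,\mu_j)$ satisfies $Z$ for all $j\in\Omega_1$. ∎

The next proposition is where the rank bound of [MR] enters.

**Proposition 5.2.** *Let $(I_j)$ be a good family without parameters, and let $I_j^+$ be a successor of $I_j$. Then $(I_j^+)$ is good.*

*Proof.* Consider the integers $r\ge0$ for which there are $N$ and $r$-tuples $S_j$ in $I_j^+\cap W_N$ with $\operatorname{rk}_{I_j}J(S_j)=r$ for almost all $j$. Since $J(S_j)$ has $m$ columns, $r\le m$. Choose $r$ maximal, and fix corresponding $N$ and $S_j$.

By Lemma 2.2, $I_j^{S_j}\subseteq I_j^+$. Moreover, for each $N'$,
$$I_j^{S_j}\cap W_{N'}=I_j^+\cap W_{N'}\quad\text{for almost all }j.\tag{5}$$
Otherwise we could append to almost every $S_j$ an element of the right side that is not in the left side, and this would increase $r$.

Write $S(\lambda)\in W_N^r$ for the tuple with coordinates $\lambda$ in a fixed basis, and define $\lambda_j$ by $S_j=S(\lambda_j)$. By repeated use of Proposition 5.1, $(I_j,\lambda_j)$ is good. Let $\Omega_0$ be the resulting set, shrunk so that $\operatorname{rk}_{I_j}J(S_j)=r$ for all $j\in\Omega_0$.

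Let $Z$ be a closed condition satisfied by almost all $I_j^+$. Consider the statement
$$Z':\qquad \operatorname{rk}_IJ(S(\lambda))<r\quad\text{or}\quad I^{S(\lambda)}\text{ satisfies }Z.$$

This is a condition on $(I,\lambda)$. Indeed, when the first alternative fails, an element $f\in W_{N'}$ lies in $I^{S(\lambda)}$ exactly when $f\in I$ and $\operatorname{rk}_IJ(S(\lambda),f)\le r$. Proposition 3.3 applies to this inequality, with the coordinates of $f$ as extra parameters.

The condition $Z'$ is closed. Let $(I,\lambda)$ satisfy $Z'$ and specialize to $(I',\lambda')$. Put $S=S(\lambda)$ and $S'=S(\lambda')$. We may assume $\operatorname{rk}_{I'}J(S')=r$. Then $\operatorname{rk}_IJ(S)=r$ by Lemma 4.1, so $I^S$ satisfies $Z$. For $f\in I^S\cap P_O$ we have $\bar f\in I'$, and Lemma 4.1 gives
$$\operatorname{rk}_{I'}J(S',\bar f)\le\operatorname{rk}_IJ(S,f)=r.$$
So $\bar f\in(I')^{S'}$. Both $I^S$ and $(I')^{S'}$ are admissible by Lemma 2.2, and we have shown that the first specializes to the second. Hence $(I')^{S'}$ satisfies $Z$.

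By (5), almost all $(I_j,\lambda_j)$ satisfy $Z'$. Therefore all those with $j\in\Omega_0$ do. For these $j$ the ideal $I_j^{S_j}$ satisfies $Z$, and so does $I_j^+$ by $(*)$. The set $\Omega_0$ does not depend on $Z$. ∎

For a set $\mathcal K$ of closed conditions without parameters, let $V(\mathcal K)$ be the set of rigid ideals of $P$ that satisfy all of them.

**Theorem 5.3.** *Every such $\mathcal K$ has a finite subset $\mathcal K_0$ with $V(\mathcal K_0)=V(\mathcal K)$.*

*Proof.* Call $\mathcal K$ *bad* if it has no such subset. The union of a nonempty chain of bad sets is bad: a finite subset defining the same set $V$ as the union would lie in one member of the chain and do the same for that member. So if a bad set exists, Zorn's lemma gives a maximal bad set $\mathcal K$.

Let $\Omega$ be the set of finite subsets of $\mathcal K$. For each $j\in\Omega$ there is a rigid ideal in $V(j)\setminus V(\mathcal K)$. By $(*)$, every term in a chain of successors from $P$ to this ideal lies in $V(j)$. In particular $P\in V(j)$ for all $j$, so $P\in V(\mathcal K)$. The chain therefore contains an ideal $I_j$ followed by a successor $I_j^+$ with
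$$I_j\in V(\mathcal K),\qquad I_j^+\in V(j)\setminus V(\mathcal K).\tag{6}$$

Choose an ultrafilter $\omega$ on $\Omega$ that contains $\{j:Z\in j\}$ for every $Z\in\mathcal K$. Let $\mathcal K'$ be the set of all closed conditions satisfied by almost all $I_j$. Then $\mathcal K'\supseteq\mathcal K$.

We claim that $(I_j)$ is good. If $\mathcal K'=\mathcal K$, we can take $\Omega_0=\Omega$ by (6). Otherwise $\mathcal K'$ is not bad, so $V(\mathcal K')=V(\mathcal K'_0)$ for some finite $\mathcal K'_0\subseteq\mathcal K'$. We then take $\Omega_0=\{j:I_j\in V(\mathcal K'_0)\}$, which belongs to $\omega$.

By Proposition 5.2, $(I_j^+)$ is good. Each $Z\in\mathcal K$ is satisfied by almost all $I_j^+$, by the choice of $\omega$. Goodness now gives $I_j^+\in V(\mathcal K)$ for almost all $j$. This contradicts (6). ∎

*Proof of Theorem B.* For $u\in\Sigma$, the statement "$u=0$ in $U(P/I)$" says that the $1\times1$ matrix $(u)$ has rank zero. It is a closed condition by Proposition 3.3 and Lemma 4.1. Apply Theorem 5.3 to these conditions to obtain $\Sigma_0$.

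If $G$ is rigid and $g\in G^m$, the kernel $I$ of the evaluation map $P\to G$ is a rigid ideal, and $U(P/I)$ embeds in $U(G)$. So if $\Sigma_0$ vanishes at $g$, then so does $\Sigma$. ∎

## 6. Proof of Theorem A

Now $k$ is any field.

**Free Lie algebras.** Let $L$ be free on $a_1,\dots,a_d$, with derived series $L^{(i)}$. By (2), $L^{(i)}/L^{(i+1)}$ is torsion-free over $U(L/L^{(i)})$. So every $L/L^{(n)}$ is rigid. Also $\bigcap_nL^{(n)}=0$, by degree.

Write a system over $L$ as $\Sigma(a,y)=0$, where $\Sigma$ is a set of Lie polynomials in $d+m$ variables. Let $\Sigma_0$ be given by Theorem B. If $b\in L^m$ and $\Sigma_0(a,b)=0$, then $\Sigma(a,b)$ vanishes in every $L/L^{(n)}$, and hence in $L$. This proves the theorem in finite rank.

In arbitrary rank, a failure of Noetherianity is witnessed by countably many equations and tuples. These involve only a free subalgebra of countable rank. That subalgebra embeds in the free Lie algebra on $a,b$, in which the elements $(\operatorname{ad}a)^ib$ freely generate a subalgebra. So the general case follows.

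**Free anticommutative algebras.** Let $A$ be the free algebra on a set $X$ subject to the identity $aa=0$. Let $L$ be the free Lie algebra on $X\sqcup\{u,v\}$, and define
$$a\circ b=[[u,[a,b]],v].$$
We show that the homomorphism $A\to(L,\circ)$ fixing $X$ is injective.

The algebra $A$ is spanned by monomials indexed by unordered binary trees, with leaves labelled by $X$, in which no vertex has two equal branches. Order the letters so that $u>x>v$ for all $x\in X$. Order associative words of equal length lexicographically. Let $w(\tau)$ be the leading word of the image of a tree $\tau$.

We claim that $w(\tau)$ is a fully parenthesized spelling of $\tau$, with $u$ and $v$ as the parentheses. No such word is a proper prefix of another. So if the claim holds for distinct trees $\sigma$ and $\tau$, then $w(\sigma)w(\tau)\ne w(\tau)w(\sigma)$. The leading word of their product is therefore
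$$u\,\max\{w(\sigma)w(\tau),\,w(\tau)w(\sigma)\}\,v.$$
This proves the claim by induction. Distinct trees have distinct leading words, so the map is injective.

A system over $A$ now translates into a system of Lie equations over $L$. A finite subsystem that is equivalent to it over $L$ is also equivalent to it over $A$. ∎

By the general theory [DMR2, DMR3], it follows that every algebraic set over a free Lie algebra $L$ is a finite union of irreducible ones. It also follows that a finitely generated Lie algebra satisfies the universal theory of $L$ if and only if it is fully residually $L$.

## 7. Proof of Theorem C

The argument for groups is shorter, because no scalar parameters occur.

Let $\Phi$ be the free group of rank $m$. Call $I\trianglelefteq\Phi$ *admissible* if $\Phi/I$ has a finite normal series with torsion-free abelian factors. Then $\mathbb Z[\Phi/I]$ is an Ore domain (see [CH]), which defines $\operatorname{rk}_I$ for matrices over $\mathbb Z\Phi$.

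Let $J$ be the Fox Jacobian. Define $I^S$, successors and rigid normal subgroups as in §2. The classical Magnus embedding $I/[I,I]\hookrightarrow\mathbb Z[\Phi/I]^m$ gives part 2 of Lemma 2.2. Parts 1 and 3 hold because $I/I^S$ and $I/I^+$ are torsion-free abelian.

We need two facts about a matrix $M$ over $\mathbb Z\Phi$.

**(i)** *If $I\subseteq I'$ are admissible, then $\operatorname{rk}_{I'}M\le\operatorname{rk}_IM$.*

Strebel [St] proved the following for every poly-(torsion-free abelian) group $N$. A map of free $\mathbb ZN$-modules is injective if it becomes injective after applying $-\otimes_{\mathbb ZN}\mathbb Z$. Apply this with $N=I'/I$ to the square submatrices of $M$.

**(ii)** *There is a finite $W\subset\Phi$ such that, for admissible $I$, the number $\operatorname{rk}_IM$ depends only on $I\cap W$.*

For these groups the Ore rank equals the von Neumann rank, because nonzero elements of the group ring act injectively on $\ell^2$; see [JL, Theorem 1.1]. We use Lück approximation in the following form [J; see also JL, §1.3]. If $I_n\to I$ in the space of marked groups and all $\Phi/I_n$ are sofic, then the von Neumann ranks of $M$ over $\Phi/I_n$ converge to its rank over $\Phi/I$. Solvable groups are sofic.

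If (ii) failed, there would be admissible $I_n$ and $I_n'$ that agree on the ball of radius $n$ but give different ranks. Along a subsequence, both would converge to the same normal subgroup. Since the ranks are integers, this contradicts Lück approximation.

**The uniform statement.** Define a *condition* to be a property of $I\cap W$, for some finite $W\subset\Phi$. Call it *closed* if it passes from an admissible subgroup to every larger admissible subgroup. Define good families as in §5.

Proposition 5.2 holds in this setting. Among tuples $S$ in $\Phi$ such that $S\subseteq I_j^+$ and $\operatorname{rk}_{I_j}J(S)=|S|$ for almost all $j$, choose one of maximal size $r\le m$. By maximality, for each finite $W$ we have $I_j^S\cap W=I_j^+\cap W$ for almost all $j$.

Let $Z$ be a closed condition satisfied by almost all $I_j^+$. The statement
$$\operatorname{rk}_IJ(S)<r\quad\text{or}\quad I^S\text{ satisfies }Z$$
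is a condition by (ii). It is closed by (i): if $I\subseteq I'$ and $\operatorname{rk}_{I'}J(S)=r$, then $\operatorname{rk}_IJ(S)=r$ and $I^S\subseteq(I')^S$. Almost all $I_j$ satisfy it, so it holds on the set $\Omega_0$ given by goodness of $(I_j)$. Hence $I_j^+$ satisfies $Z$ for all $j\in\Omega_0$ with $S\subseteq I_j^+$ and $\operatorname{rk}_{I_j}J(S)=r$. This set of indices belongs to $\omega$ and does not depend on $Z$.

The proof of Theorem 5.3 uses only $(*)$ and Proposition 5.2, so it applies unchanged. Each equation "$w\in I$" is a closed condition. Thus every coefficient-free system has a finite subsystem equivalent to it in all rigid groups, and hence in all residually rigid groups.

**Free pro-$p$ groups.** A free pro-$p$ group is residually free pro-$p$ of finite rank. So let $\Gamma$ be free pro-$p$ on $x_1,\dots,x_d$.

The map $x_i\mapsto1+X_i$ embeds $\Gamma$ in the units of $\mathbb Z_p\langle\langle X_1,\dots,X_d\rangle\rangle$ [Se, I.1.5]. Let $L$ be the free Lie $\mathbb Q_p$-algebra on the elements $\log(1+X_i)$, and let hats denote completion by degree. The group $\exp\widehat L$ is closed under coefficientwise $p$-adic convergence, so it contains $\Gamma$.

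Put $G_n=L/L^{(n)}$. The groups $\exp\widehat G_n$ separate the elements of $\exp\widehat L$, so it suffices to show that they are rigid. The kernels of the maps $\exp\widehat G_n\to\exp\widehat G_i$ form a normal series. Its $i$-th factor is the additive group of the completion of $L^{(i)}/L^{(i+1)}$. By (2), this factor embeds in $\widehat U(G_i)^d$, and conjugation by $e^a$ becomes left multiplication by $e^a$.

The ring $\widehat U(G_i)$ is a domain, being the completion of a graded domain. The group ring $\mathbb Z[\exp\widehat G_i]$ embeds in it, since distinct group-like elements are linearly independent. So the factor is torsion-free over this group ring, and $\exp\widehat G_n$ is rigid.

Finally, coefficients from a finitely generated subgroup are handled by treating its generators as extra unknowns, as in §6. A finitely generated parafree group embeds in its pro-$p$ completion, which is free pro-$p$. ∎
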